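# General and complete families of twisting type N Einstein spaces via CR geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the CR form of the Einstein equations, Zhang and Finley constructed a one-parameter family of twisting type N Einstein spaces with two Killing vectors. They proved that the defining power series converges near the origin and conjectured that it continues along the whole real axis. We extend this result in three ways. First, for every cosmological constant $\Lambda$, zero included, all real-analytic solutions of the reduced type N equations are obtained from a Cauchy problem with four free functions of two variables. The generic solution is shown to have no Killing vector. Second, for $\Lambda<0$, a Dirichlet problem on the half-plane associates a unique global solution with every bounded continuous function on the line. If the function is not constant, the spacetime is not conformally flat, has a complete space of rays, and has exactly one Killing vector. Third, the conjecture is proved, with the exact parameter range and the asymptotics at infinity.

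PACS numbers: 04.20.Jb, 04.20.Ex, 02.30.Jr, 02.30.Hq

## 1. Introduction

Solutions of $\mathrm{Ric}(\mathbf g)=\Lambda\mathbf g$ that are of Petrov type N and have twisting principal null rays are notoriously hard to construct. The two known in closed form are Hauser's [1], with $\Lambda=0$, and Leroy's [2], with $\Lambda<0$. Nurowski and Plebański [3] reduced the general problem to an overdetermined system for one complex function of three variables. Hill, Lewandowski and Nurowski [4] formulated the reduction on the CR manifold of rays, and Nurowski [5] recovered Leroy's metric in that setting.

Zhang and Finley [6] then found that a class of group-invariant solutions is governed by
$$
g''=-\frac{(g'+2w)^2}{2g}-\frac2g-\frac{10}3 .\tag{1}
$$
Their main theorem gives a positive lower bound for the radius of convergence of the series solution with $g(0)=u_0\ne0$, $g'(0)=0$. The values $u_0=-\frac34$ and $u_0=-6$ give the Leroy–Nurowski solution and a conformally flat one. On numerical evidence they conjectured that the solutions in between are regular for all real $w$. Their later papers treat geodesic deviation [7] and a larger system of ODEs [8]. All these metrics have at least two Killing vectors and depend on finitely many constants, and we know of no proof of the conjecture.

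Here we first drop all symmetry assumptions. Theorem 1 gives the general convergent power series solution of the field equations, for every $\Lambda$, and Theorem 2 shows that it is generically of type N with no Killing vector. For $\Lambda=0$ the size of the solution space has been studied before. Sommers [9], as reported in [6], found two complex functions of two real variables, and Finley and Price [10] obtained involutive prolongations of the complexified equations. Our count agrees with that of Sommers, and we do not claim it as new for $\Lambda=0$. What we add is an explicit real Cauchy problem for all $\Lambda$, in which nonzero twist is just an inequality on the data, and the proof that symmetries are absent.

We next turn to global solutions, which the Cauchy–Kovalevskaya theorem cannot provide. With one Killing vector and $\Lambda<0$, a branch of the equations becomes an elliptic system with a maximum principle. Theorems 3 and 4 solve its Dirichlet problem at infinity for arbitrary bounded continuous data, with no smallness assumption. To our knowledge, this is the first infinite-dimensional family of twisting type N Einstein spaces with a complete space of rays. Finally, Theorem 5 shows that the series solution of (1) continues along the real axis exactly when $u_0\le-\frac34$. This range contains the conjectured one.

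## 2. The reduced Einstein equations and an identity between them

Let $M$ be a 3-manifold with a complex function $\zeta=x+iy$ and a real 1-form $\omega$ such that $\omega\wedge d\zeta\wedge d\bar\zeta\neq0$. Define $p$ (real) and $B$ (complex) by
$$
d\omega=ip\,d\zeta\wedge d\bar\zeta+(B\,d\zeta+\bar B\,d\bar\zeta)\wedge\omega .
$$
Nonzero twist means $p\ne0$, and we take $p>0$. The frame $(T,\partial,\bar\partial)$ dual to $(\omega,d\zeta,d\bar\zeta)$ satisfies
$$
[\partial,\bar\partial]=-ipT,\qquad [T,\partial]=BT,\qquad \partial\bar B=\kappa-\tfrac i2Tp .\tag{2}
$$
Here $\kappa=\mathrm{Re}\,\partial\bar B$, and the last relation expresses $d^2\omega=0$. We write
$$
D_n=\partial+nB,\qquad \square_n=D_n\bar D_n+\bar D_nD_n,\qquad \mathbf s=p^2d\zeta\,d\bar\zeta,\qquad \eta=p\,\omega .
$$
On $M\times(-\pi,\pi)$ consider the metric
$$
\mathbf g=\frac{2}{\cos^2(r/2)}\Big[\mathbf s+\eta\,\big(dr+W d\zeta+\bar Wd\bar\zeta+H\eta\big)\Big],\tag{3}
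$$
$$
W=i(1+e^{-ir})(B+\partial\log p),\qquad p^2H=2\Lambda p^2-2\kappa+2\,\mathrm{Re}\big[(\tfrac23\Lambda p^2-\bar\partial B)e^{ir}\big].
$$

We use the following published result; see [4, 5] and, for the Weyl scalars, section 2 of [6].

**Reduction theorem.** *The metric (3) satisfies $\mathrm{Ric}(\mathbf g)=\Lambda\mathbf g$ and $\Psi_0=\dots=\Psi_3=0$ if and only if*
$$
\mathcal E:=\square_1p+4\kappa p-\tfrac83\Lambda p^3=0,\qquad
\mathcal F:=\bar D_2(\partial\bar B-\Lambda p^2)-ip\,T\bar B=0.\tag{4}
$$
*In that case*
$$
\Psi_4=\frac{2\psi}{p}\,e^{-ir/2}\cos^3\frac r2,\qquad \psi=\bar D_3\big(iT\bar B+\tfrac23\Lambda\bar D_1p\big).\tag{5}
$$
*Where $\psi\neq0$, the metric is of type N with the twisting principal null direction $\partial_r$. Every twisting type N Einstein space is locally of this form.*

The variables of [6] are $\lambda=\omega/p$, $\partial_0=pT$, $c=B-\partial\log p$ and $I=D_1B$. By (2), their equations
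$$
\big[\partial\bar\partial+\bar\partial\partial+\bar c\partial+c\bar\partial+\tfrac12c\bar c+\tfrac34(\partial\bar c+\bar\partial c)\big]p=\tfrac23\Lambda p^3,\qquad
\partial\bar I=2\Lambda p^2(2\bar\partial\log p+\bar c)
$$
read $\mathcal E/4=0$ and $\mathcal F=0$. The remaining equation $R_{33}=0$ follows from these two [6].

Thus (4) consists of three real equations for $\omega$, which has only two components once a coordinate is fixed. The next identity accounts for the extra equation. It is of Bianchi type. It was suggested by the relation between algebraically special metrics and the divergence-free Cotton tensor of their conformal boundary [11], but the proof is direct.

**Proposition 1.** *For every $\omega$,*
$$
D_2\mathcal F-\bar D_2\bar{\mathcal F}=-\tfrac i2\,T\mathcal E .\tag{6}
$$

*Proof:* Denote $T$ by a dot. From (2),
$$
TD_nf=D_{n+1}\dot f+n\dot Bf,\qquad [D_n,\bar D_n]f=-ip\dot f-in\dot pf .
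$$
In particular $\mathrm{Re}\,D_1\dot{\bar B}=\dot\kappa$, so that
$$
\Sigma:=D_2(p\dot{\bar B})+\bar D_2(p\dot B)=2p\dot\kappa+\dot{\bar B}D_1p+\dot B\bar D_1p .
$$
Since $\mathcal F=\bar D_2(\kappa-\Lambda p^2-\frac i2\dot p)-ip\dot{\bar B}$, the left side of (6) is
$$
[D_2,\bar D_2](\kappa-\Lambda p^2)-\tfrac i2\square_2\dot p-i\Sigma
=-i\big(p\dot\kappa+2\kappa\dot p-4\Lambda p^2\dot p+\tfrac12\square_2\dot p+\Sigma\big).
$$
On the other hand, $TD_1\bar D_1p=D_2\bar D_2\dot p+D_2(p\dot{\bar B})+\dot B\bar D_1p$. Adding the conjugate gives $T\square_1p=\square_2\dot p+2\Sigma-2p\dot\kappa$. Hence
$$
T\mathcal E=\square_2\dot p+2\Sigma+2p\dot\kappa+4\kappa\dot p-8\Lambda p^2\dot p,
$$
which proves (6). ∎

## 3. Isometries and invariants

Solutions were distinguished in [6] by Cartan's CR invariants. The metric determines more than the CR structure, and this gives simpler invariants.

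**Proposition 2.** *Let two metrics of the form (3) be of type N on dense sets. Every local isometry between them has the form $(m,r)\mapsto(\varphi(m),\pm r)$, where $\varphi^*\eta'=\pm\eta$ and $\varphi^*\mathbf s'=\mathbf s$. In particular, a Killing vector is a vector field on $M$ preserving $\eta$ and $\mathbf s$.*

*Proof:* The isometry preserves the principal null direction, so locally it is $(m,r)\mapsto(\varphi(m),\rho(m,r))$. We have $\mathbf g(\partial_r,\cdot)=\eta/\cos^2(r/2)$, and $\mathbf g=2\mathbf s/\cos^2(r/2)$ on $\ker\eta$. Therefore $\varphi^*\eta'=f_1\eta$, and $\varphi^*\mathbf s'=f_2\mathbf s$ on $\ker\eta$, where $f_1,f_2$ are functions on $M$ with
$$
\rho_rf_1=f_2=\frac{\cos^2(\rho/2)}{\cos^2(r/2)} .
$$
On $\ker\eta$, the form $d\eta$ is twice the area form of $\mathbf s$. Hence $|f_1|=f_2$ and $\rho_r=\pm1$. As $f_2$ does not depend on $r$, this forces $\rho=\pm r$, $f_2=1$ and $f_1=\pm1$.

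It follows that the isometry preserves the tensor $\mathbf s+\eta(Wd\zeta+\bar Wd\bar\zeta+H\eta)$. This tensor is a trigonometric polynomial in $r$, so the resulting identity extends to $r=\pm\pi$. There the tensor equals $\mathbf s+\frac23\Lambda\eta^2$, and so $\mathbf s$ is preserved. ∎

The vector field $V=T/p$ is characterized by $\mathbf s(V,\cdot)=0$ and $\eta(V)=1$. It satisfies $\mathcal L_V\mathbf s=2(V\log p)\,\mathbf s$. Consequently every Killing vector annihilates $r$ and the functions
$$
\chi_1=V\log p,\qquad \chi_2=V\chi_1,\qquad \chi_3=V\chi_2 .\tag{7}
$$

Proposition 2 also shows that $\mathbf s+\eta^2$ is a canonical Riemannian metric on the space of rays $M$. We call the spacetime *transversally complete* if this metric is complete. A local solution restricted to a small ball does not have this property. The rays themselves are always complete, because $\tan(r/2)$ is an affine parameter.

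## 4. The general power series solution

Write $\partial=\frac12(X-iY)$ with $X,Y$ real, and place a given point at $\zeta=0$. Choose a coordinate $u$ vanishing at that point, with $Tu>0$, $Yu=0$, and $Xu=0$ on $y=0$. Then
$$
\omega=e^{\sigma}(du+\ell\,dx),\qquad \ell|_{y=0}=0,\tag{8}
$$
and $X=\partial_x-\ell\partial_u$, $Y=\partial_y$, $T=e^{-\sigma}\partial_u$. With $b=X\sigma-\ell_u$, the relations (2) give
$$
p=-\tfrac12e^\sigma\ell_y,\qquad B=\tfrac12(b-i\sigma_y),\qquad 4\kappa=Xb+\sigma_{yy}.\tag{9}
$$

**Theorem 1.** *Let $\Lambda$ be any real number. Let $\sigma_0,\sigma_1,p_0,p_1$ be real-analytic functions of $(x,u)$ near the origin, with $p_0(0,0)>0$, and let $\kappa_0(u)$ be real-analytic near $0$. There is exactly one real-analytic germ of the form (8) that solves (4) and satisfies*
$$
(\sigma,\sigma_y,p,p_y)|_{y=0}=(\sigma_0,\sigma_1,p_0,p_1),\qquad \kappa|_{x=y=0}=\kappa_0 .
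$$
*Every real-analytic solution of (4) with $p>0$ arises in this way near each of its points.*

*Proof:* The real and imaginary parts of $\mathcal F$ are
$$
\begin{aligned}
2\,\mathrm{Re}\,\mathcal F&=(X+2b)(\kappa-\Lambda p^2)+\tfrac12(\partial_y+2\sigma_y)Tp+p\,T\sigma_y,\\
2\,\mathrm{Im}\,\mathcal F&=(\partial_y+2\sigma_y)(\kappa-\Lambda p^2)-\tfrac12(X+2b)Tp-p\,Tb .
\end{aligned}
$$
By (9),
$$
\mathcal E=-\tfrac14e^\sigma\ell_{yyy}+\cdots,\qquad \mathrm{Im}\,\mathcal F=\tfrac18\sigma_{yyy}+\cdots .
$$
The omitted terms are analytic expressions in derivatives of $(\sigma,\ell)$ of total order at most three, and of order at most two in $y$. By the Cauchy–Kovalevskaya theorem, the system $\mathcal E=\mathrm{Im}\,\mathcal F=0$ has a unique analytic solution for any analytic values of $\sigma,\sigma_y,\sigma_{yy},\ell,\ell_y,\ell_{yy}$ on $y=0$. Since $\ell=0$ there, (9) shows that prescribing these values is the same as prescribing $\sigma_0,\sigma_1,p_0,p_1$ and $\kappa|_{y=0}$.

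For such a solution, (6) reduces to $(\partial_y+2\sigma_y)\mathrm{Re}\,\mathcal F=0$. Hence $\mathcal F$ vanishes identically if and only if $\mathrm{Re}\,\mathcal F=0$ on $y=0$. On that surface $X=\partial_x$ and $b=\partial_x\sigma_0$. Using $\partial_yTp=Tp_y-\sigma_yTp$, the condition becomes
$$
\partial_x\big[e^{2\sigma_0}(\kappa-\Lambda p_0^2)\big]
=-e^{\sigma_0}\big(\tfrac12\partial_up_1+\tfrac12\sigma_1\partial_up_0+p_0\,\partial_u\sigma_1\big).
$$
One quadrature now determines $\kappa|_{y=0}$ from the data. The last assertion holds because the gauge (8) can always be imposed. ∎

**Remark.** The four functions of two variables cannot be removed by isometries. By Proposition 2, an isometry between type N solutions sends $\zeta$ to $f(\zeta)$ or $\overline{f(\zeta)}$, with $f$ holomorphic, and $\omega$ to $\pm|f'|\omega$. The coordinate $u$ in (8) is determined by its values on one curve. Apart from the base point, the remaining freedom therefore consists of functions of one variable.

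## 5. Solutions without Killing vectors

**Theorem 2.** *For every $\Lambda$, generic data in Theorem 1 give a twisting type N Einstein space that has no nonzero Killing vector on any open subset. More precisely, this holds whenever a certain real-analytic function of a finite jet of the data is nonzero, and that function does not vanish identically. One such choice, valid for every $\Lambda$, is*
$$
\sigma_0=\sigma_1=0,\qquad p_0=\big(1+xu+\tfrac1{24}u^4\big)^{-1},\qquad p_1=-\tfrac12u^2p_0^2,\qquad \kappa_0=u .\tag{10}
$$

*Proof:* Let $\mathcal J$ be the Jacobian of $(\chi_1,\chi_2,\chi_3)$ with respect to $(x,y,u)$. Suppose that $\psi$ and $\mathcal J$ are nonzero at the origin. Near the origin the metric is then of type N, and $r,\chi_1,\chi_2,\chi_3$ are local coordinates. Every Killing vector annihilates them and so vanishes.

By the Cauchy–Kovalevskaya recursion, $|\psi(0)|^2\mathcal J(0)$ is a real-analytic function of a finite jet of the data. It remains to show that it is nonzero for (10).

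Modulo $y^2$, these data give $\sigma=0$ and
$$
n:=1/p=1+xu+\tfrac12yu^2+\tfrac1{24}u^4,\qquad V=n\,\partial_u .
$$
Thus $\chi_1=-n_u$, $\chi_2=-nn_{uu}$ and $\chi_3=-n(nn_{uu})_u$. Their differentials at the origin are $-dx$, $-dy$ and $-du$, so $\mathcal J(0)=-1$.

On $y=0$ we have $B=0$, and hence $\bar\partial\bar B=-\partial\bar B=-\kappa+\frac i2Tp$. There (5) becomes
$$
\psi=-iT\kappa-\tfrac12T^2p+\tfrac23\Lambda\big(\bar\partial^2p+p\,\bar\partial\bar B\big).
$$
At the origin, $p=1$, $dp=0$, $p_{xx}=p_{xy}=p_{uu}=0$, $\kappa=0$ and $T\kappa=1$. The equation $\mathcal E=0$ gives $p_{yy}=\frac{16}3\Lambda$, so $\bar\partial^2p=-\frac43\Lambda$. Therefore
$$
\psi(0)=-i-\tfrac89\Lambda^2\ne0 .\qquad ∎
$$

## 6. Complete solutions with one Killing vector

We now take $\omega=e^{-v}(du+\alpha)$, where the function $v$ and the 1-form $\alpha$ depend only on $(x,y)$. Then
$$
B=-v_\zeta,\qquad \kappa=-\tfrac14\Delta v,\qquad d\alpha=2pe^v\,dx\wedge dy .
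$$
On a simply connected domain, any $v$ and $p>0$ determine $\alpha$ up to a change of $u$.

The equation $\mathcal F=0$ holds if $\kappa=\Lambda p^2$; this is the branch that contains the ansatz of [6]. Put $F=pe^{-v}$. Since $D_nf=e^{nv}\partial_\zeta(e^{-nv}f)$ for $u$-independent $f$, the field equations on this branch are
$$
\Delta v=-4\Lambda e^{2v}F^2,\qquad \Delta F=-\tfrac83\Lambda e^{2v}F^3 .\tag{11}
$$
Equations of this type also occur in the Kaluza–Klein reduction of the Cotton tensor [12]. From (5),
$$
\psi=\tfrac23\Lambda e^v\,\bar Q,\qquad Q=F_{\zeta\zeta}-2v_\zeta F_\zeta .\tag{12}
$$
Differentiating and using (11) gives $Q_{\bar\zeta}=0$, so $Q$ is holomorphic.

Let $\Lambda<0$ and $\mathbb H=\{y>0\}$, and set
$$
F=y^{-1/3}e^{\Phi},\qquad e^v=\frac{y^{-2/3}e^{-U}}{\sqrt{6|\Lambda|}},\qquad\text{so that}\qquad p=\frac{e^{\Phi-U}}{\sqrt{6|\Lambda|}\;y}.\tag{13}
$$
Then (11) becomes
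$$
\begin{aligned}
N_1&:=-y^2\Delta U-\tfrac23\big(e^{2(\Phi-U)}-1\big)=0,\\
N_2&:=-y^2\big(\Delta\Phi+|\nabla\Phi|^2\big)+\tfrac23y\,\Phi_y+\tfrac49\big(e^{2(\Phi-U)}-1\big)=0 .
\end{aligned}\tag{14}
$$
The pairs $U=\Phi=\text{const}$ are solutions with $Q=0$. Their common value can be replaced by an arbitrary function on the boundary. The proof is given in Appendix A.

**Theorem 3.** *For every bounded continuous function $\beta:\mathbb R\to\mathbb R$, the system (14) has exactly one bounded $C^2$ solution on $\mathbb H$ that extends continuously to $y=0$ with $U=\Phi=\beta$. This solution is real-analytic and satisfies*
$$
\inf\beta\le U,\Phi\le\sup\beta,\qquad y^k\big(|\nabla^kU|+|\nabla^k\Phi|\big)\le C_k\quad(k\ge1).
$$

Let $\mathbf g_\beta$ be the corresponding Einstein metric (3) on $\mathbb H\times\mathbb R\times(-\pi,\pi)$.

**Theorem 4.** *Let $\Lambda<0$, and let $\beta$ be bounded, continuous and not constant.*

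1. *The metric $\mathbf g_\beta$ is real-analytic, everywhere twisting and transversally complete. The invariantly normalized Weyl scalar $\Psi_4/p^2$ is bounded.*
2. *It is of type N, except over a discrete (possibly empty) subset of $\mathbb H$, where the Weyl tensor vanishes.*
3. *On every connected open set, its only Killing vectors are the constant multiples of $\partial_u$.*
4. *If $\mathbf g_\beta$ and $\mathbf g_{\beta'}$ are isometric, then $\beta'(a_1x+a_0)-\beta(x)$ is constant for some real $a_1\neq0$ and $a_0$.*

*Proof:* By (13), $\mathbf s$ is bounded above and below by multiples of the hyperbolic metric, so it is complete on $\mathbb H$. A curve of finite length for $\mathbf s+\eta^2$ therefore projects into a compact subset of $\mathbb H$. Over such a set, $\mathbf s+\eta^2$ is uniformly equivalent to the Euclidean metric, because $\eta=F(du+\alpha)$ does not depend on $u$. This gives transversal completeness. Theorem 3 gives $Q/F=O(y^{-2})$ uniformly, so $\psi/p^3=\frac23\Lambda\bar Q/(Fp^2)$ is bounded. This proves part 1.

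The other parts rest on two observations.

(a) *Let $m$ be a conformal or anticonformal automorphism of $\mathbb H$, and let $F,F'$ belong to $\beta,\beta'$. If $(F'\circ m)/F$ is constant, then $m$ is affine and $\beta'\circ m-\beta$ is constant.*

Indeed, (13) shows that $\mathrm{Im}\,m(\zeta)/y$ is bounded above and away from zero. This ratio has the form $|c_1\zeta+c_0|^{-2}$, so $c_1=0$. Then $\Phi'\circ m-\Phi$ is constant, and we let $y\to0$.

(b) *There is no nonzero local Killing field $\hat K$ of $(\mathbb H,\mathbf s)$ for which $\hat K\log F$ is constant.*

A local Killing field of a simply connected analytic Riemannian manifold extends to the whole manifold [13]. The extension is complete because $\mathbf s$ is, and $\hat K\log F$ stays constant by analyticity. By (a), its flow $m_t$ is affine and $\beta\circ m_t-\beta$ is constant. This constant is zero, as one sees by taking suprema. A nontrivial one-parameter affine group of the line consists of translations or of dilations about a point. A continuous function invariant under such a group is constant, contrary to the hypothesis.

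Suppose now that $Q\equiv0$. Then $ie^{-2v}F_{\bar\zeta}\,\partial_\zeta$ is a holomorphic vector field. Its real part is a constant multiple of the Hamiltonian field of $F$ for the area form $e^{2v}dx\wedge dy$. It thus preserves $F$, the area form and the conformal structure, and hence $\mathbf s=F^2e^{2v}d\zeta\,d\bar\zeta$. It is nonzero because $F$ is not constant. This contradicts (b). The holomorphic function $Q$ therefore has isolated zeros, which proves part 2.

We may now apply Proposition 2. Here $V=\partial_u/F$ and $d\eta(V,\cdot)=-d\log F$. So an isometry induces a map of the $\zeta$-domains preserving $\mathbf s$ and $d\log F$, and part 4 follows from (a). Likewise, a Killing vector projects to a field $\hat K$ as in (b), which must vanish. The Killing vector is therefore $f\partial_u$, and $0=\mathcal L_{f\partial_u}\eta=F\,df$ shows that $f$ is constant. ∎

## 7. The Zhang–Finley deformation on the whole real axis

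The metrics defined by (1) have two Killing vectors, so they are not among those of Theorem 4. We recall their relation to (1) from sections 7, 10 and 11 of [6]. For a constant $C_1\neq0$, put $J=C_1w/\Lambda$ and $P=C_1^2g/\Lambda>0$. Then
$$
\mathbf s=\tfrac14\big(P\,dx^2+P^{-1}dJ^2\big),
$$
and $\Psi_4$ is a nonvanishing multiple of
$$
wg'-\tfrac23g+2w^2-4-2i(g'+3w).\tag{15}
$$
The two known even polynomial solutions are $g_{LN}=-\frac13w^2-\frac34$ and $g_{CF}=-\frac32w^2-6$.

**Theorem 5.** *Let $g$ be the solution of (1) with $g(0)=u_0\neq0$ real and $g'(0)=0$.*

1. *It continues analytically along the whole real axis if and only if $u_0\le-\frac34$.*
2. *If $-6<u_0<-\frac34$, then $g_{CF}<g<g_{LN}$ everywhere. If $u_0<-6$, then $g<g_{CF}$ everywhere.*
3. *If $u_0<-\frac34$ and $u_0\ne-6$, then*
$$
g=-\tfrac32w^2-6+k|w|^{2/3}+O(|w|^{-1/3})\qquad(w\to\pm\infty),
$$
*where $k\neq0$ has the sign of $u_0+6$. The associated Einstein space, with $\Lambda<0$, is transversally complete and of type N at every point.*
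4. *The Taylor series at $0$ has a finite radius of convergence unless $u_0=-\frac34$ or $u_0=-6$.*

*Proof:* The solution is even, so we consider $w\ge0$. With $G=-g$, equation (1) reads
$$
GG''+\tfrac12(G'-2w)^2+2=\tfrac{10}3G .\tag{16}
$$
A real $C^2$ solution of (16) cannot vanish. If $u_0>0$, then $g''\le-\frac{10}3$ as long as $g>0$, so there is no global solution.

Let $u_0<0$, so that $G>0$ and $G''\le\frac{10}3$. The differences $A=g_{LN}-g$ and $Z=g-g_{CF}$ satisfy
$$
GA''=\tfrac83A+\tfrac43wA'-\tfrac12A'^2,\qquad GZ''=\tfrac13Z-wZ'+\tfrac12Z'^2 .\tag{17}
$$
At a zero of $A'$, the derivative $A''$ has the sign of $A$. If $A(0)\ne0$, then $A'$ initially has the sign of $A(0)$, and it cannot have a first positive zero. So $A$ and $A'$ have the sign of $A(0)$ for all $w>0$ in the interval of existence. The same argument applies to $Z$.

If $u_0<-\frac34$, then $A,A'>0$ for $w>0$. Hence $G>\frac34$ and $0\le G'\le\frac{10}3w$, and the solution is global. The signs of $A$ and $Z$ give part 2. For $u_0=-\frac34$ the solution is $g_{LN}$.

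If $-\frac34<u_0<0$, then $A,A'<0$ and $0<G<\frac13w^2+\frac34$. By (17),
$$
A''\le \frac{4wA'}{w^2+9/4},
$$
so $A'/(w^2+\frac94)^2$ is negative and nonincreasing. A global solution would have $A'\le-\epsilon w^4$ for large $w$ and some $\epsilon>0$. Then $G=A+\frac13w^2+\frac34$ would become negative, which is impossible. This proves part 1.

The expansion in part 3 is proved in Appendix B. The expression (15) equals $(w-2i)Z'-\frac23Z$. For real $w$ it vanishes only if $Z=Z'=0$, whereas $|Z|\ge|u_0+6|>0$. The bounds $\frac34\le G\le\frac53w^2+|u_0|$ make $\mathbf s$ complete, and transversal completeness follows as in Theorem 4.

For part 4, suppose that $G$ is entire and not a polynomial. By the Wiman–Valiron theorem [14], there are points $w_j\to\infty$ and numbers $\nu_j\to\infty$ such that $|G(w_j)|$ is the maximum of $|G|$ on $|w|=|w_j|$ and
$$
G^{(l)}(w_j)=(1+o(1))(\nu_j/w_j)^lG(w_j),\qquad l=1,2 .
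$$
This maximum grows faster than any power of $|w_j|$. Dividing (16) by $(\nu_jG/w_j)^2$ then gives $\frac32+o(1)=0$, which is absurd. If $G$ is a polynomial of degree $d\geq3$, the term of degree $2d-2$ in (16) cannot cancel. Finally, the coefficient of $w^4$ in $g$ is $-2(u_0+\frac34)(u_0+6)/(27u_0^3)$ [6], so degree at most two occurs only for the two stated values. ∎

## 8. Conclusions

The locally convergent one-parameter family of [6] is part of a general local solution that depends on four functions of two variables. This general solution exists for every $\Lambda$ and generically has no Killing vector. The one-parameter family itself is global exactly for $u_0\le-\frac34$.

For $\Lambda<0$ we have also obtained the transversally complete metrics
$$
\mathbf g_\beta=\frac2{\cos^2(r/2)}\Big[p^2d\zeta\,d\bar\zeta+\eta\big(dr+Wd\zeta+\bar Wd\bar\zeta-\tfrac23\Lambda\cos r\;\eta\big)\Big],
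$$
$$
\eta=F(du+\alpha),\qquad d\alpha=\frac{2p^2}{F}\,dx\wedge dy,\qquad W=i(1+e^{-ir})\,\partial_\zeta\log F .
$$
Here $F$ and $p$ are given by (13), and $(U,\Phi)$ is the solution of (14) with an arbitrary bounded continuous boundary value $\beta$.

None of the new metrics is given in closed form, and we do not claim that the Lorentzian metrics are geodesically complete. We have not decided whether the non-polynomial solutions in Theorem 5 are transcendental, as suggested in [6]. We also leave open whether transversally complete type N examples exist with $\Lambda\ge0$, or with no Killing vector.

## Appendix A. Proof of Theorem 3

Call $S=(U,\Phi)$ a supersolution if $N_1,N_2\ge0$, and a subsolution if $N_1,N_2\le0$. Inequalities between pairs are meant componentwise. We use the strong maximum principle and the interior $W^{2,q}$ and Schauder estimates from [15].

*Step 1 (Comparison).* Let $\Omega$ be a bounded domain with $\bar\Omega\subset\mathbb H$. If $S$ is a subsolution, $S'$ is a supersolution and $S\le S'$ on $\partial\Omega$, then $S\le S'$ in $\Omega$.

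To see this, put $(d_1,d_2)=S-S'$. The difference of the exponentials in (14) is a positive continuous function times $d_2-d_1$. Hence
$$
L_id_i+\gamma_i(d_j-d_i)\ge0,\qquad \{i,j\}=\{1,2\},
$$
with $\gamma_i>0$ and
$$
L_1=y^2\Delta,\qquad L_2=y^2\Delta+y^2\nabla(\Phi+\Phi')\cdot\nabla-\tfrac23y\,\partial_y .
$$
Suppose that $\mu=\max_{\bar\Omega}\max(d_1,d_2)$ is positive and is attained by $d_i$. Then $(L_i-\gamma_i)(d_i-\mu)\ge\gamma_i(\mu-d_j)\ge0$. The strong maximum principle gives $d_i\equiv\mu$, contradicting the boundary condition.

*Step 2 (Barriers).* For $x_0\in\mathbb R$ and $R>0$, let
$$
h=R\,\mathrm{Re}\sqrt{y-i(x-x_0)} .
$$
This function is harmonic in $\mathbb H$, vanishes at $x_0$, and satisfies $h_y>0$ and $h\ge R\,|\zeta-x_0|^{1/2}/\sqrt2$. Let $t$ be any constant. The pair $U=\Phi=t+\log(1+h)$ is a supersolution, because
$$
N_1=\frac{y^2|\nabla h|^2}{(1+h)^2},\qquad N_2=\frac{2y\,h_y}{3(1+h)} .
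$$
The pair $U=\Phi=t-h$ is a subsolution, because $N_1=0$ and $N_2=-y^2|\nabla h|^2-\frac23yh_y$.

*Step 3 (Existence).* Let $S_0$ be a bounded smooth pair on $\mathbb H$ whose components extend continuously to $y=0$ with value $\beta$. For example, both components may be the Poisson extension of $\beta$. Exhaust $\mathbb H$ by discs $\Omega_n$ with $\bar\Omega_n\subset\mathbb H$. With $f=e^\Phi$, the system is semilinear:
$$
-y^2\Delta U=\tfrac23(f^2e^{-2U}-1),\qquad -y^2\Delta f+\tfrac23yf_y=\tfrac49f(1-f^2e^{-2U}).\tag{18}
$$
The first right-hand side increases with $f>0$, and the second increases with $U$. For such a system on a smooth bounded domain, monotone iteration produces a classical solution between any ordered subsolution and supersolution that enclose the boundary data [16].

Apply this with the constant solutions $U=\Phi=\pm t$, where $t$ bounds both components of $S_0$ in absolute value. We obtain uniformly bounded solutions $S_n$ on $\Omega_n$ with $S_n=S_0$ on $\partial\Omega_n$. By the interior estimates for (18), a subsequence converges in $C^2_{\rm loc}$ to a bounded solution $S$ on $\mathbb H$.

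Given $x_0$ and $\epsilon>0$, choose $R$ so large that both components of $S_0$ lie between
$$
\beta(x_0)-\epsilon-h\qquad\text{and}\qquad\beta(x_0)+\epsilon+\log(1+h)
$$
throughout $\mathbb H$. By Steps 1 and 2, the same bounds hold for every $S_n$, and so for $S$. Hence $S$ attains the boundary values $\beta$ continuously. Step 1 also shows that $S\le S_0$ if $S_0$ is a supersolution.

*Step 4 (Bounds and regularity).* Let $S$ be any bounded solution with boundary values $\beta$. Fix $\epsilon,R>0$ and $x_0=0$. The inequality $U,\Phi\le\sup\beta+\epsilon+\log(1+h)$ holds on the boundary of $\{|\zeta|<\varrho,\ y>\delta\}$ if $\varrho$ is large and then $\delta$ is small. It therefore holds in $\mathbb H$. Letting $\epsilon,R\to0$ gives $U,\Phi\le\sup\beta$. The lower bound follows in the same way.

The system is invariant under $\zeta\mapsto a_1\zeta+a_0$ with $a_1>0$ and $a_0$ real. The interior estimates on the single disc $|\zeta-i|<\frac12$ therefore give the stated derivative bounds everywhere. Smooth solutions of an analytic elliptic system are analytic [17].

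*Step 5 (Uniqueness).* We adapt a convexity argument of Marcus and Véron [18]. In the variables $\xi=(\xi_1,\xi_2)=(e^{2U},e^{2\Phi})$,
$$
\begin{aligned}
2\xi_1N_1&=-y^2\Delta\xi_1+y^2\frac{|\nabla\xi_1|^2}{\xi_1}+\tfrac43(\xi_1-\xi_2),\\
2\xi_2N_2&=-y^2\Delta\xi_2+y^2\frac{|\nabla\xi_2|^2}{2\xi_2}+\tfrac23y\,\partial_y\xi_2+\tfrac89\Big(\frac{\xi_2^2}{\xi_1}-\xi_2\Big).
\end{aligned}
$$
Both right-hand sides are convex functions of $\xi$ and its derivatives, for $\xi>0$.

Let $\theta$ be the supremum of $\xi_i'/\xi_i$ over $i=1,2$, over all points of $\mathbb H$, and over all pairs $\xi,\xi'$ of bounded solutions with boundary data $\beta$. It is finite by Step 4. Suppose that $\theta>1$, and for any such pair put
$$
\xi^0=\xi-\theta^{-1}(\xi'-\xi).
$$
Then $\xi/\theta\le\xi^0\le2\xi$, and $\xi^0$ has the same boundary values as $\xi$. Since $\xi$ is a convex combination of $\xi^0$ and $\xi'$, convexity shows that $\xi^0$ is a supersolution. Step 3 gives a bounded solution $\xi''\le\xi^0$ with the same boundary values. At a point where $\xi'_i/\xi_i=t$, we obtain
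$$
\theta\ge\frac{\xi_i'}{\xi_i''}\ge\frac{t}{1-(t-1)/\theta}.
$$
Choosing the pair and the point so that $t\to\theta$ gives $\theta\ge\theta^2$, a contradiction. Hence $\theta=1$, and the solution is unique. ∎

## Appendix B. The asymptotic expansion in Theorem 5

Let $u_0<-\frac34$ and $u_0\neq-6$. For $w>0$ put $m=Z'/w$, which has the same sign as $Z$. Since $A'+Z'=\frac73w$ and $Z''=3-G''\ge-\frac13$, we have $-\frac13\le m<\frac73$.

*Step 1 ($\limsup m<\frac73$).* By (17), the positive function $n=A'/w=\frac73-m$ satisfies
$$
G\,wn'=A\big(\tfrac83-n\big)+n\Big[w^2\big(1-\tfrac n2\big)-\tfrac34\Big].
$$
The right side is positive when $w\ge2$ and $n\le1$. Hence $n\ge\min(1,n(2))>0$ for all $w\ge2$.

*Step 2 ($m\to0$).* Let $m_*=\limsup m$ if $Z>0$, and $m_*=\liminf m$ if $Z<0$. Suppose that $m_*\ne0$. Since $m$ is bounded, there are $w_j\to\infty$ with $m(w_j)\to m_*$ and $w_jm'(w_j)\to0$. (Use local extrema if $m$ is not eventually monotone, and the mean value theorem in $\log w$ if it is.)

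Integrating $Z'=mw$ and passing to a subsequence, we may assume that $Z(w_j)/w_j^2\to\vartheta m_*$ with $0\le\vartheta\le\frac12$. Divide the second equation of (17) by $w^2$ and use $Z''=m+wm'$. In the limit,
$$
\tfrac52-\tfrac12m_*=\vartheta\big(m_*+\tfrac13\big)\le\tfrac12\big(m_*+\tfrac13\big).
$$
This gives $m_*\ge\frac73$, contrary to Step 1. Therefore $m\to0$ and $Z=o(w^2)$.

*Step 3 (The rate).* The positive function $\nu=wZ'/Z$ satisfies
$$
w\nu'=\nu-\nu^2+\frac{w^2}G\Big(\tfrac13-\nu+\tfrac12m\nu\Big)=-\big(\nu+\tfrac13\big)\big(\nu-\tfrac23+O(\varepsilon)\big),
$$
where $\varepsilon=|m|+(1+|Z|)/w^2\to0$. Hence $\nu\to\frac23$. It follows that $Z=O(w^{3/4})$ and $\varepsilon=O(w^{-5/4})$.

For $\delta=\nu-\frac23$ we now have
$$
w\delta'=-(1+\delta)\delta+O(w^{-5/4}).
$$
Since $1+\delta\geq\frac34$ for large $w$, this first gives $\delta=O(w^{-3/4})$. Then $(w\delta)'=-\delta^2+O(w^{-5/4})$ is integrable, so $\delta=O(1/w)$. Integrating $(\log|w^{-2/3}Z|)'=\delta/w$ yields
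$$
Z=k\,w^{2/3}\big(1+O(1/w)\big),
$$
where $k\ne0$ has the sign of $Z(0)=u_0+6$. This is the expansion found formally in [6]. ∎

## References

[1] Hauser I 1974 *Phys. Rev. Lett.* **33** 1112

[2] Leroy J 1970 *C. R. Acad. Sci. Paris* A **270** 1078

[3] Nurowski P and Plebański J F 2001 Non-vacuum twisting type N metrics *Class. Quantum Grav.* **18** 341

[4] Hill C D, Lewandowski J and Nurowski P 2008 Einstein's equations and the embedding of 3-dimensional CR manifolds *Indiana Univ. Math. J.* **57** 3131 (arXiv:0709.3660)

[5] Nurowski P 2008 Twisting type N vacuums with cosmological constant *J. Geom. Phys.* **58** 615 (arXiv:0710.5310)

[6] Zhang X and Finley D 2012 Lower-order ODEs to determine new twisting type N Einstein spaces via CR geometry *Class. Quantum Grav.* **29** 065010 (arXiv:1112.5481)

[7] Zhang X and Finley D 2012 Interpretation of twisting type N vacuum solutions with cosmological constant (arXiv:1212.0138)

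[8] Zhang X and Finley D 2013 CR structures and twisting vacuum spacetimes with two Killing vectors and cosmological constant: type II and more special (arXiv:1302.3275)

[9] Sommers P 1976 *Proc. R. Soc. Lond.* A **349** 309; 1977 *Gen. Rel. Grav.* **8** 855

[10] Finley J D III and Price A, The involutive prolongation of the (complex) twisting, type-N vacuum field equations, in *Aspects of General Relativity and Mathematical Physics* (Mexico City: CINVESTAV)

[11] Gath J, Mukhopadhyay A, Petkou A C, Petropoulos P M and Siampos K 2015 Petrov classification and holographic reconstruction of spacetime *J. High Energy Phys.* JHEP09(2015)005

[12] Guralnik G, Iorio A, Jackiw R and Pi S-Y 2003 Dimensionally reduced gravitational Chern–Simons term and its kink *Ann. Phys.* **308** 222

[13] Nomizu K 1960 On local and global existence of Killing vector fields *Ann. Math.* **72** 105

[14] Hayman W K 1974 The local growth of power series: a survey of the Wiman–Valiron method *Canad. Math. Bull.* **17** 317

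[15] Gilbarg D and Trudinger N S 1983 *Elliptic Partial Differential Equations of Second Order* 2nd edn (Berlin: Springer)

[16] Pao C V 1992 *Nonlinear Parabolic and Elliptic Equations* (New York: Plenum) ch 8

[17] Morrey C B 1958 On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I *Am. J. Math.* **80** 198

[18] Marcus M and Véron L 1998 The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case *Arch. Ration. Mech. Anal.* **144** 201
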